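\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=27mm]{geometry}

\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\E}{\mathbb E}
\newcommand{\cl}{\operatorname{cl}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\title{Avoider-Enforcer games played on arbitrary hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Enforcer achieves the probabilistic intuition, up to a
logarithmic factor, in every monotone Avoider-Enforcer game. If the board has
$N$ elements and a random subset of density $p_c$ contains a target set with
probability $1/2$, then Enforcer wins with every bias up to
$1/(48p_c\ln N)$. Under the strict rules the same holds up to a
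polylogarithmic factor, provided that the biases satisfy the divisibility
condition of the mis\`ere box game. This condition cannot be dropped. As
applications we determine, up to polylogarithmic factors, threshold biases for
clique factors, powers of Hamilton cycles, bounded degree spanning trees,
Steiner triple systems and perfect matchings in hypergraphs.
\end{abstract}

\section{Introduction}

Let $X$ be a set of $N\geq 3$ elements, the \emph{board}, and let $\cF$ be a
nonempty family of nonempty subsets of $X$, the \emph{target sets}. In the
$(a,b)$ Avoider-Enforcer game $\cF$, Avoider and Enforcer take turns claiming
free elements until the board is exhausted. Under the \emph{strict} rules a
move of Avoider consists of exactly $a$ elements and a move of Enforcer of
exactly $b$. Under the \emph{monotone} rules, introduced in \cite{HKSS}, a move
consists of at least that many. A player who faces too few free elements takes
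all of them. Enforcer wins if Avoider's final set contains a target set, and
otherwise Avoider wins.

The basic problem is to find the biases for which each player wins. The usual
prediction, which goes back to Chv\'atal and Erd\H os \cite{CE}, is the
\emph{probabilistic intuition}. Let $p_c=p_c(\cF)$ be the value of $p$ for which
a random subset of $X$, containing each element independently with probability
$p$, contains a target set with probability $1/2$. The prediction is that the
winner of the $(1,b)$ game changes at about $b=1/p_c$. Its Enforcer side was
confirmed for the Hamiltonicity game by Krivelevich and Szab\'o \cite{KS}.

General tools, however, are scarce (see the survey \cite{Kri}). Hefetz,
Krivelevich and Szab\'o \cite{HKS} proved a winning criterion for Avoider which
does not involve $b$. Bednarska-Bzd\k{e}ga \cite{Bed} proved one which does, and
which is useful when the target sets are small. Strategies for Enforcer have
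mostly been designed one game at a time. Under the strict rules there is also
an arithmetic obstruction, found by Ferber, Krivelevich and Naor in their study
of the \emph{mis\`ere box game}, in which the target sets partition the board.

\begin{theorem}[\cite{FKN}, Theorems 1.2 and 1.3]\label{thm:box}
Let $a,b,k$ be positive integers and consider the strict $(a,b)$ mis\`ere box
game.
\begin{enumerate}[(i)]
\item If $\gcd(a+b,k)>a$ and all target sets have size at least $k$, then
Avoider wins.
\item If $\gcd(a+b,\ell)\le a$ for every $1\le \ell\le k$ and sufficiently many
target sets have size at most $k$, then Enforcer wins.
\end{enumerate}
\end{theorem}

They proposed the study of general hypergraphs, and pointed out that little is
known even for almost disjoint hypergraphs or for hypergraphs of bounded
degree. We treat all hypergraphs. Our first result says that, up to a
polylogarithmic factor, the arithmetic of the box game is the only thing that
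can keep Enforcer from the predicted bias. Throughout, $c=10^{-12}$.

\begin{theorem}\label{thm:strict}
Let $a,b,k$ be positive integers, and suppose that
\begin{enumerate}[(i)]
\item $b\le c/(p_c\ln^{12}N)$;
\item $\gcd(a+b,\ell)\le a$ for every $1\le\ell\le k$;
\item all target sets have size at most $k$, or $Np_c^{k+1}<1/(16\ln N)$.
\end{enumerate}
Then Enforcer wins the strict $(a,b)$ game $\cF$, whoever starts.
\end{theorem}

\noindent\textbf{Remark:} Condition (iii) follows from (i) when
$k\ge\lfloor\ln N\rfloor-1$. If $p_c\le N^{-\varepsilon}$ and $N$ is large, it
holds with $k=\lceil1/\varepsilon\rceil$. It is sharp up to a factor
$O(k\ln N)$. Indeed, let $\gcd(a+b,k+1)>a$ and consider the box game with many
sets of size $k+1$. Then (i) holds and $Np_c^{k+1}<k+1$, but Avoider wins by
Theorem~\ref{thm:box}.

\medskip
Under the monotone rules no arithmetic condition is needed, and the loss is
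much smaller. Write $H_m=\sum_{j=1}^m1/j$.

\begin{theorem}\label{thm:mon}
Enforcer wins the monotone $(a,b)$ game $\cF$, for every $a$ and whoever
starts, if one of the following holds.
\begin{enumerate}[(i)]
\item For some $1\le m\le N$, a uniformly random $m$-subset of $X$ contains a
target set with probability greater than $(1+bH_m)m/N$.
\item $b\le 1/(48p_c\ln N)$.
\item All target sets have size at most $k$, and $b\le 1/(24kp_c)$.
\end{enumerate}
\end{theorem}

A converse has to allow for Avoider's last move, in which he may have no
choice. When all target sets have more than $a$ elements, put
$\cF^{(a)}=\{F\setminus S: F\in\cF,\ |S|\le a\}$.

\begin{theorem}\label{thm:avoider}
\begin{enumerate}[(i)]
\item If all target sets have more than $a$ elements and
$b\ge 4a\ln N/p_c(\cF^{(a)})$, then Avoider wins the $(a,b)$ game $\cF$ under
both sets of rules, whoever starts.
\item Let $1\le r\le b+1$ satisfy $r\equiv N\pmod{b+1}$. If $b\ge 8\ln N/p_c$
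and $r\ge4/p_c$, then Avoider wins the strict $(1,b)$ game $\cF$ as the first
player.
\end{enumerate}
\end{theorem}

Now let $a=1$ and let Avoider start. The \emph{threshold biases}
$f^{\rm mon}$ and $f^+$ are the largest $b$ for which Enforcer wins under the
monotone and the strict rules, respectively. The \emph{lower threshold bias}
$f^-$ is the largest $b$ such that Enforcer wins the strict game with every
bias up to $b$.

\begin{corollary}\label{cor:thresholds}
Suppose that all target sets have at least two elements.
\begin{enumerate}[(i)]
\item $\displaystyle\Big\lfloor\frac1{48p_c\ln N}\Big\rfloor\le f^{\rm mon}<
\frac{4\ln N}{p_c(\cF^{(1)})}$.
\item If $p_c\le c/(4\ln^{13}N)$, then
$\displaystyle\frac{c}{4p_c\ln^{12}N}\le f^+<\frac{4\ln N}{p_c(\cF^{(1)})}$.
\item If $p_c<(16N\ln N)^{-1/2}$, then
$\displaystyle\Big\lfloor\frac{c}{p_c\ln^{12}N}\Big\rfloor\le f^-\le
\frac{40\ln N}{p_c}$.
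\end{enumerate}
\end{corollary}

Thus $f^{\rm mon}$ and $f^+$ both equal $1/p_c$ up to polylogarithmic factors
whenever removing one element from the target sets changes $p_c$ by at most
such a factor. The following are examples. Here $K_n^{(r)}$ is the complete
$r$-uniform hypergraph, $r$ and $\Delta$ are fixed, and $n$ satisfies the
obvious divisibility conditions.

\begin{corollary}\label{cor:apps}
In each of the following games,
\[
\Omega(D/\ln^2n)\le f^{\rm mon}\le O(D\ln n)\quad\text{and}\quad
\Omega(D/\ln^{13}n)\le f^+\le O(D\ln n).
\]
\begin{center}
\begin{tabular}{lll}
Board & Target sets & $D$\\ \hline
$E(K_n)$ & $K_r$-factors, $r\ge3$ & $n^{2/r}$\\
$E(K_n)$ & $r$th powers of Hamilton cycles, $r\ge2$ & $n^{1/r}$\\
$E(K_n)$ & copies of a given spanning tree of maximum degree $\le\Delta$ & $n$\\
$E(K_n^{(3)})$ & Steiner triple systems & $n$\\
$E(K_n^{(r)})$ & perfect matchings, $r\ge3$ & $n^{r-1}$
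\end{tabular}
\end{center}
In the last game the bounds on $f^+$ also hold for $f^-$.
\end{corollary}

For comparison, the probabilistic intuition fails by a power of $n$ in the
Maker-Breaker $K_r$-factor game, whose threshold bias has order $n^{2/(r+2)}$
for $r\ge4$ \cite{LN}.

The closest earlier result is a recent theorem of Nenadov \cite{Nen}: in every
Picker-Chooser game the threshold bias is at least $1/(128p_c)$. Our proof of
Theorem~\ref{thm:strict} shares several tools with his, namely influences, the
estimate \eqref{eq:jensen} below, and a random choice of weakly interacting
elements. Picker, however, dictates the few elements among which his opponent
chooses. Enforcer has to leave a board on which \emph{every} element is harmful
to Avoider, and under the strict rules he must also control the size of that
board modulo $a+b$. We do this by finding a box game inside an arbitrary
position, to which a residue argument as in \cite{FKN} applies.
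Theorem~\ref{thm:avoider} is the easy direction. It uses a random strategy, a
standard device since \cite{BL}. Related bounds for games of avoiding a fixed
graph, including the use of the remainder $r$, appear in \cite{Bed,BBGT}.

The paper is organized as follows. Subsection~\ref{sec:notation} fixes the
notation. Section~\ref{sec:strict} contains the proofs of
Theorems~\ref{thm:avoider} and~\ref{thm:strict}, and Section~\ref{sec:mon} the
proof of Theorem~\ref{thm:mon}. The two corollaries are derived in
Section~\ref{sec:apps}, and Section~\ref{sec:conc} lists open problems.

\subsection{Notation}\label{sec:notation}

A \emph{step} is the claiming of one element. A set is \emph{losing} if it
contains a target set. We write $A+x$ and $W-x$ for $A\cup\{x\}$ and
$W\setminus\{x\}$, and we put $L=\ln N$.

Let $A,W\subseteq X$ be disjoint, let $0<p<1$, and let $R$ contain each element
of $W$ independently with probability $p$. Put
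$\mu_p(A,W)=\Pr(A\cup R\text{ is losing})$. If $A$ is not losing, then
$\mu_p(A,W)\le p|W|$. In particular $p_c\ge1/(2N)$.

For $Y\subseteq W$, let $D_Y$ be the event that $A\cup R$ is losing and
$A\cup(R\setminus Y)$ is not. The \emph{cost} of $Y$ is
\[
g(Y)=\Pr(D_Y)=\mu_p(A,W)-\mu_p(A,W\setminus Y).
\]
For single elements we write $D_x$ and $g(x)$. If $Y\subseteq Y'$ then
$D_Y\subseteq D_{Y'}$. When $D_x$ occurs, $x$ belongs to $R$ and to every target
set contained in $A\cup R$.

Given $R\cap Z=\emptyset$, the set $R$ is a random subset of $W\setminus Z$ of
density $p$. So for disjoint $Y,Z\subseteq W$ with $p|Z|\le1/2$,
\begin{equation}\label{eq:cost}
g(Z\cup Y)-g(Z)=\Pr(D_Y\mid R\cap Z=\emptyset)\le2\Pr(D_Y,\ R\cap Z=\emptyset).
\end{equation}
For any $Z\subseteq W$ and $x\in W\setminus Z$, conditioning on whether
$x\in R$ gives
\begin{equation}\label{eq:gain}
\mu_p\big(A+x,(W\setminus Z)-x\big)=\mu_p(A,W)-g(Z)+
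\frac{1-p}{p}\big(g(Z+x)-g(Z)\big).
\end{equation}
We also use Russo's formula and the Poincar\'e inequality (see
\cite[Chapter 8]{OD}). With $\mu=\mu_p(A,W)$, they state that
\begin{equation}\label{eq:russo}
p\,\frac{d\mu}{dp}=\sum_{x\in W}g(x)\qquad\text{and}\qquad
\mu(1-\mu)\le(1-p)\sum_{x\in W}g(x).
\end{equation}

\section{The strict rules}\label{sec:strict}

\subsection{Avoider's win}\label{sec:avoider}

\noindent\textbf{Proof of Theorem~\ref{thm:avoider}:} Fix a deterministic
strategy of Enforcer, under either set of rules. Since the game is finite and
has perfect information, it suffices to show that some play beats this
strategy. Give the elements independent exponential labels of mean $1$, hidden
from Enforcer.

\medskip
\noindent\textbf{Avoider's strategy:} Avoider makes $a$ steps per move, and in
each step he claims the free element with the smallest label.

\medskip
Call a move of Avoider \emph{final} if at most $a+b$ elements are free before
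it. There is at most one such move. Suppose that his other moves consist of $T$
steps, that $u_i$ elements are free before the $i$th of these steps, and that
$\tau_i$ is the label he claims in it. Put $\tau_0=0$. Given the play so far and
$\tau_1,\dots,\tau_{i-1}$, the labels of the free elements exceed $\tau_{i-1}$
by independent exponential amounts of mean $1$. Hence
$\E\tau_T=\E\sum_{i\le T}1/u_i$.

More than $j(a+b)$ elements are free before the $j$th non-final move, counted
from the end. So $j<N/2$, and $u_i>jb$ for every step of that move. Therefore
\[
\E\tau_T\le\frac ab\big(1+\ln(N/2)\big)<\frac{2aL}{b}.
\]

For (i), let $p=p_c(\cF^{(a)})$. By Markov's inequality,
$\Pr(\tau_T>p)<1/2$. The elements with label at most $p$ form a random set of
density $1-e^{-p}<p$, which contains a member of $\cF^{(a)}$ with probability at
most $1/2$. So with positive probability the elements of Avoider's non-final
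moves contain no member of $\cF^{(a)}$. In that case he wins.

For (ii), exactly $r$ elements are free before the final move. The largest
label that Avoider claims therefore has expectation less than
$2L/b+1/r\le p_c/2$. The same argument, with $\cF$ and $p_c$, completes the
proof. \hfill$\Box$

\subsection{Enforcer's win}

In this subsection we prove Theorem~\ref{thm:strict}, so assume its hypotheses.
From (i) and $p_c\ge1/(2N)$ we get $N\ge 1/(2c)$, so $L\ge26$. Also
$p_c\le e^{-3}$, whence
$Np_c^{\lfloor L\rfloor}\le e^{3-2L}<1/(16L)$. Decreasing $k$ if necessary, we
may therefore assume that $k+1\le L$.

Let $A,W$ be disjoint sets such that $A\cup W$ is losing and $A$ is not. Let
$p(A,W)$ be the unique $p$ with $\mu_p(A,W)=1/2$, and put
\[
\Lambda(A,W)=p(A,W)\,|W|^{1/L}.
\]
Call a pair $(A,W)$ of disjoint sets \emph{good} if $A$ is losing, or if
$\Lambda(A,W)$ is defined and is at most $p_cN^{1/L}=ep_c$. The pair
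$(\emptyset,X)$ is good. If $(A,W)$ is good, then so is $(A+x,W-x)$, for every
$x\in X$.

The following lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
Let $(A,U)$ be good, where $A$ is not losing. Then there are a set
$W\subseteq U$, an integer $1\le s\le k$ and pairwise disjoint $s$-sets
$B_1,\dots,B_b\subseteq W$ with the following property. For every
$0\le t\le b$, the set $W^t=W\setminus(B_1\cup\dots\cup B_t)$ is nonempty, and
$(A+x,W^t-x)$ is good for every $x\in W^t$.
\end{lemma}

We first deduce the theorem.

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:strict}:} The game is divided into
phases. At the start of each phase it is Enforcer's turn, and there is a good
pair $(A,U)$ in which $A$ is Avoider's set and $U$ consists of free elements.
Such a pair exists before Enforcer's first move. If $A$ is losing, Enforcer has
won. Otherwise $U\ne\emptyset$, so the game is not over. Apply
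Lemma~\ref{lem:key}, and let $d$ be the number of free elements outside $W$.

We claim that for some $0\le t\le b$ the residue of $d+ts$ modulo $a+b$ lies in
$I=\{b,\dots,a+b-1\}$. If not, two of these $b+1$ numbers have the same residue.
Then $s$ has order at most $b$ in $\mathbb Z_{a+b}$, and the numbers cover the
whole coset of $d$ with respect to the subgroup generated by $s$. As
$\gcd(a+b,s)\le a$, this coset meets the $a$ consecutive residues in $I$, a
contradiction. Fix such a $t$.

\medskip
\noindent\textbf{Enforcer's strategy:} Enforcer claims arbitrary free elements
outside $W^t$. The phase ends with the first move in which Avoider claims an
element of $W^t$.

\medskip
At first there are $d+ts$ free elements outside $W^t$. A move of Enforcer
followed by a move of Avoider which does not end the phase reduces this number
by exactly $a+b$. So at each of Enforcer's turns its residue lies in $I$. In
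particular it is at least $b$, and Enforcer can follow the strategy. Since
$W^t\neq\emptyset$, Avoider eventually claims some $x\in W^t$. The pair
$(A+x,W^t-x)$ is good, and it stays good when we transfer to its first member
the other elements that Avoider claimed during the phase. Thus a new phase can
begin. As $A$ grows in every phase, it eventually becomes losing. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Lemma~\ref{lem:key}:} Choose $W\subseteq U$ minimizing
$\Lambda(A,W)$, among the sets for which it is defined. Put $p=p(A,W)$ and
$w=|W|$. Then
\begin{equation}\label{eq:p}
p\le p_c(N/w)^{1/L}\le ep_c,\qquad bp\le ec/L^{12},\qquad pw\ge1/2.
\end{equation}
From now on $R$, $D_Y$ and $g$ refer to these $A$, $W$ and $p$. Let
$\gamma=\frac1w\sum_{x\in W}g(x)$. By \eqref{eq:russo}, $\gamma\ge1/(4w)$. The
choice of $W$ ensures that no element is much cheaper than the average.

\begin{claim}\label{cl:min}
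Every $x\in W$ satisfies $g(x)\ge\gamma/(2L)\ge1/(8Lw)$.
\end{claim}

\begin{proof}
Let $p'=p(1+\frac1{Lw})$. If $\Lambda(A,W-x)$ is defined, then minimality gives
$p(A,W-x)\ge p\,(\frac{w}{w-1})^{1/L}\ge p'$. So in any case
$\mu_{p'}(A,W-x)\le1/2$.

If the density of $R$ is changed from $p$ to any value in $[p,p']$, the
probability of each outcome is multiplied by at most $(p'/p)^w\le e^{1/L}$ and
by at least $(\frac{1-p'}{1-p})^w\ge1-1/L$. Using this twice, together with
Russo's formula, we get
\begin{align*}
e^{1/L}g(x)&\ge\mu_{p'}(A,W)-\mu_{p'}(A,W-x)\\
&\ge\mu_{p'}(A,W)-\mu_p(A,W)\ge(1-1/L)\,w\gamma\ln(p'/p).
\end{align*}
As $L\ge26$, the claim follows.
\end{proof}

In particular $g(Z)\ge N^{-2}$ for every nonempty $Z\subseteq W$. For
$Y\subseteq W$ we have $\E e^{|R\cap Y|}\le e^{2p|Y|}$, and hence
$\E[e^{|R\cap Y|}\mid D_Z]\le N^2e^{2p|Y|}$. Jensen's inequality now gives
\begin{equation}\label{eq:jensen}
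\E\big[\,|R\cap Y|\ \big|\ D_Z\big]\le2L+2p|Y|.
\end{equation}

Put $\theta=1/(100L^2)$. Say that $x\in W\setminus Y$ \emph{depends} on
$Y\subseteq W$ if
\[
\Pr(R\cap Y=\emptyset\mid D_x)\le\theta.
\]
Call $Y$ \emph{closed} if no element of $W\setminus Y$ depends on it. If $x$
depends on $Y$, then it depends on every superset of $Y$ which avoids $x$. Hence
intersections of closed sets are closed. A \emph{box} is a minimal nonempty
closed set. Distinct boxes are disjoint.

The smallest closed set $\cl(y)$ containing $y$ is obtained as follows. Start
with $x_1=y$, write $Y_i=\{x_1,\dots,x_i\}$, and for as long as possible choose
an element $x_{i+1}$ which depends on $Y_i$. By \eqref{eq:cost}, for
$i\le25L^2$ we have
\begin{equation}\label{eq:closure}
g(Y_i)\le g(y)+2\theta S_i,\qquad\text{where }S_i=\sum_{j\le i}g(x_j).
\end{equation}

\begin{claim}\label{cl:many}
There are at least $w/(12L)$ boxes of cost at most $4\gamma$.
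\end{claim}

\begin{proof}
At least $w/2$ elements $y$ satisfy $g(y)\le2\gamma$. Fix one of them and
construct $Y=\cl(y)$ as above. Let $i\le25L^2$. For $j\le i$ we have
$D_{x_j}\subseteq D_{Y_i}\cap\{x_j\in R\}$, so \eqref{eq:jensen} gives
\[
S_i\le g(Y_i)\,\E\big[\,|R\cap Y_i|\ \big|\ D_{Y_i}\big]\le3L\,g(Y_i).
\]
Combining this with \eqref{eq:closure} and $6\theta L\le1/2$, we get
$S_i\le6Lg(y)\le12L\gamma$. Claim~\ref{cl:min} then gives $i\le24L^2$. Thus the
construction stops with at most $24L^2$ elements, and
\[
g(Y)-g(y)\le24\theta L\gamma.
\]
In particular $g(Y)\le4\gamma$, so $Y$ contains a box of cost at most $4\gamma$.

For every $x\in Y$, both $D_x$ and $D_y$ are contained in $D_Y$. Therefore
\[
\Pr(D_x\setminus D_y)\le24\theta L\gamma\le48\theta L^2g(x)<g(x)/2,
\]
and so $\Pr(y\in R\mid D_x)>1/2$. For a fixed $x$, this last inequality holds
for fewer than $6L$ elements $y$, since a set of $\lceil6L\rceil$ such elements
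would violate \eqref{eq:jensen}. Hence each box is obtained from fewer than $6L$
choices of $y$.
\end{proof}

\begin{claim}\label{cl:size}
Every box has at most $k$ elements.
\end{claim}

\begin{proof}
Suppose that a box $B$ has at least $\ell=k+1$ elements, and let $y$ be its
cheapest element. Since $\cl(y)=B$, the construction above produces
$Y_\ell\subseteq B$. We have $S_\ell\le\ell g(Y_\ell)$, so \eqref{eq:closure}
gives
\[
g(x_j)\ge g(y)\ge(1-2\theta\ell)\,g(Y_\ell)\qquad\text{for all }j\le\ell.
\]
All the events $D_{x_j}$ are contained in $D_{Y_\ell}$. Using $\ell\le L$ and
Claim~\ref{cl:min}, we conclude that
\[
\Pr(D_{x_1}\cap\dots\cap D_{x_\ell})\ge(1-2\theta\ell^2)\,g(Y_\ell)\ge
\frac1{16Lw}.
\]
When all these events occur, $Y_\ell$ is contained in $R$ and in some target
set. So there is a target set with more than $k$ elements, and
$p^\ell\ge1/(16Lw)$. By \eqref{eq:p},
\[
Np_c^\ell\ge w\,p_c^\ell\,(N/w)^{\ell/L}\ge wp^\ell\ge\frac1{16L}.
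\]
This contradicts condition (iii) of the theorem.
\end{proof}

By the last two claims, there are an integer $s\le k<L$ and a family $\cB$ of
$M\ge w/(12L^2)$ boxes, each of size $s$ and cost at most $4\gamma$. A union of
boxes need not be closed, but we can choose $b$ boxes all of whose unions are
almost closed.

\begin{claim}\label{cl:select}
There are distinct $B_1,\dots,B_b\in\cB$ such that, if $Z$ is the union of some
of them and $x\in W\setminus Z$, then
$\Pr(R\cap Z=\emptyset\mid D_x)\ge\theta/2$.
\end{claim}

\begin{proof}
For $x\in W$ and $B\in\cB$, let $h_x(B)=\Pr(R\cap B\ne\emptyset\mid D_x)$. The
boxes are disjoint, so \eqref{eq:jensen} and \eqref{eq:p} give
\[
\sum_{B\in\cB}h_x(B)\le2L+2pw\le6Lpw.
\]
Put $\eta=\theta/(10L)=1/(1000L^3)$, and call $B$ \emph{heavy for $x$} if
$h_x(B)\ge\eta$. Fewer than $3000L^4$ boxes are heavy for any given $x$.
Otherwise the union $Y$ of $\lceil3000L^4\rceil$ of them would satisfy
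$2p|Y|\le1$ and $\E[\,|R\cap Y|\mid D_x]\ge3L$, contrary to \eqref{eq:jensen}.

Select each box of $\cB$ independently with probability $\rho=4b/M$. Note that
$\rho w\le48bL^2$ and $\rho\le96bpL^2<1$. Let $T_x$ be the sum of $h_x(B)$ over
the selected boxes which are not heavy for $x$. Since $e^z\le1+2z$ on $[0,1]$,
\[
\E e^{T_x/\eta}\le\exp\big(12\rho Lpw/\eta\big)\le
\exp\big(576000\,bpL^6\big)\le e.
\]
As $\theta/2=5L\eta$, we get $\Pr(T_x\ge\theta/2)\le eN^{-5}$. Let $J$ be the
indicator of the event that $T_x\ge\theta/2$ for some $x\in W$. Then
$\E[MJ]\le1$.

Let $P$ be the number of pairs of selected boxes which are both heavy for some
common element. By \eqref{eq:p},
\[
\E P\le w\rho^2(3000L^4)^2\le5\cdot10^{10}\,b^2pL^{12}\le b.
\]
If $Q$ is the number of selected boxes, then $\E[Q-P-MJ]\ge4b-b-1\ge b$. Fix an
outcome with $Q-P-MJ\ge b$. Since $Q\le M$, we have $J=0$. Discard one box from
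each pair counted by $P$, and let $B_1,\dots,B_b$ be $b$ of the remaining boxes.

Now let $Z$ and $x$ be as in the claim. At most one of the boxes forming $Z$ is
heavy for $x$. If there is one, it is closed and does not contain $x$, so given
$D_x$ the set $R$ misses it with probability greater than $\theta$. Given $D_x$,
the probability that $R$ meets one of the other boxes is at most
$T_x<\theta/2$. The claim follows.
\end{proof}

We can now complete the proof of the lemma. Let $0\le t\le b$ and
$Z=B_1\cup\dots\cup B_t$. Then $|Z|\le bL<1/(2p)\le w$, so $W^t$ is nonempty.
Applying \eqref{eq:cost} once for each box gives $g(Z)\le8b\gamma$. On the other
hand, for $x\in W^t$, Claims~\ref{cl:select} and~\ref{cl:min} give
\[
g(Z+x)-g(Z)=\Pr(D_x\mid R\cap Z=\emptyset)\ge\Pr(D_x,\ R\cap Z=\emptyset)
\ge\frac{\theta g(x)}2\ge\frac{\gamma}{400L^3}.
\]
By \eqref{eq:gain} and \eqref{eq:p},
\[
\mu_p(A+x,W^t-x)\ge\frac12-8b\gamma+\frac{\gamma}{800pL^3}\ge\frac12.
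\]
Hence either $A+x$ is losing, or $p(A+x,W^t-x)\le p$. In the second case
$\Lambda(A+x,W^t-x)\le\Lambda(A,W)\le\Lambda(A,U)$. In both cases the pair is
good. \hfill$\Box$

\section{The monotone rules}\label{sec:mon}

\subsection{Avoider's win}

The proof in Subsection~\ref{sec:avoider} covers the monotone rules. Here we
note that neither the family $\cF^{(a)}$ nor the factor $\ln N$ can be removed
from Theorem~\ref{thm:avoider}(i).

For the first, let $\cF$ consist of the triangles of $K_n$. Then
$1/p_c=\Theta(n)$ and $1/p_c(\cF^{(1)})=\Theta(n^{3/2})$, while
$f^{\rm mon}=\Theta(n^{3/2})$ by \cite{HKSS}.

For the second, let $\cF$ consist of $9^k$ disjoint sets of size $k\ge2$. The
recursion in the proof of \cite[Theorem 1.7]{FKN} shows that Enforcer wins the
monotone $(1,k)$ game as soon as there are at least
$\prod_{j=1}^k(3k/j)\le(3e)^k<9^k$ such sets. Here $k=\Theta(\ln N)$, while the
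union bound gives $p_c(\cF^{(1)})\ge(2k9^k)^{-1/(k-1)}\ge1/324$.

\subsection{Enforcer's win}

\noindent\textbf{Proof of Theorem~\ref{thm:mon}(i):} Let $A$ and $W$ be
disjoint, with $w=|W|\ge1$. For $0\le j\le w$, let $\varphi_j(A,W)$ be the
probability that the union of $A$ with a uniformly random $j$-subset of $W$ is
losing. For $K\ge1$, call $(A,W)$ \emph{$(j,K)$-rich} if
\[
\varphi_j(A,W)>Kj/w.
\]
This implies $w>Kj\ge j$. A $(0,K)$-rich pair has $A$ losing. For $1\le j<w$ and
$x\in W$ we have
\begin{align*}
\varphi_j(A,W)&=\frac jw\,\varphi_{j-1}(A+x,W-x)+\frac{w-j}w\,\varphi_j(A,W-x),\\
\frac jw&=\frac jw\cdot\frac{j-1}{w-1}+\frac{w-j}w\cdot\frac j{w-1}.
\end{align*}
Comparing the two identities gives the following.
\begin{itemize}
\item[$(*)$] If $(A,W)$ is $(j,K)$-rich, $j\ge1$ and $x\in W$, then
$(A+x,W-x)$ is $(j-1,K)$-rich or $(A,W-x)$ is $(j,K)$-rich.
\end{itemize}
In the second case $(A+x,W-x)$ is $(j,K)$-rich as well. So, until Avoider has
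lost, any step of his turns a $(j,K)$-rich pair into an $(i,K)$-rich pair with
$i\le j$.

Put $K_j=1+bH_j$, with $K_0=1$. We prove by induction on $j$ that Enforcer wins
if it is his turn and $(A,U)$ is $(j,K_j)$-rich, where $A$ is Avoider's set and
$U$ is the set of free elements. This suffices, because $(\emptyset,X)$ is
$(m,K_m)$-rich, and an opening move of Avoider is covered by the previous
paragraph.

The case $j=0$ is trivial, so let $j\ge1$ and $u=|U|$. Then $u>K_jj\ge j+b$. The
average of $\varphi_j(A,U\setminus Y)$ over all $b$-sets $Y\subseteq U$ equals
$\varphi_j(A,U)$. So for some such $Y$,
\[
\varphi_j(A,U\setminus Y)>\frac{K_jj}{u}
=\Big(K_j-\frac{bK_j}{u}\Big)\frac{j}{u-b}>\frac{K_{j-1}\,j}{u-b},
\]
where we used $K_j/u<1/j$. Thus $(A,U\setminus Y)$ is $(j,K_{j-1})$-rich.

\medskip
\noindent\textbf{Enforcer's strategy:} Enforcer chooses an inclusion-minimal
set $W\subseteq U\setminus Y$ such that $(A,W)$ is $(j,K_{j-1})$-rich, and he
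claims all of $U\setminus W$.

\medskip
This is a legal move, and $W\ne\emptyset$. Let $x\in W$ be the first element of
Avoider's reply. By $(*)$ and the minimality of $W$, the pair $(A+x,W-x)$ is
$(j-1,K_{j-1})$-rich. At the end of his move, either Avoider has lost or the
position is $(i,K_{j-1})$-rich for some $i\le j-1$. It is then $(i,K_i)$-rich,
and the induction hypothesis applies. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:mon}(ii):} Let
$m=\lfloor4p_cN\rfloor$, so that $2\le m\le N$. By Markov's inequality, a random
set of density $p_c$ has more than $m$ elements with probability less than
$1/4$. Hence $\varphi_m(\emptyset,X)>1/4$. On the other hand,
\[
(1+bH_m)\,m/N\le4bp_c(2+L)\le12bp_cL\le1/4,
\]
and part (i) applies. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:mon}(iii):} Let $p=p_c$. Enforcer
ensures that $\mu_p(A,W)\ge1/2$ at each of his turns and at the end of the game,
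where $A$ is Avoider's set and $W$ is the set of free elements. At the end this
means that $A$ is losing. The inequality holds initially, and Avoider's steps
never decrease $\mu_p(A,W)$.

Suppose that it is Enforcer's turn and $A$ is not losing. Then
$|W|\ge1/(2p)\ge12kb$. Let $Z$ consist of the $b$ cheapest elements of $W$, and
let $\lambda$ be the largest of their costs. By \eqref{eq:cost},
$g(Z)\le2b\lambda$. For as long as some $x\in W\setminus Z$ satisfies
$g(Z+x)-g(Z)<\lambda/(4k)$, add it to $Z$. If $\lambda=0$, nothing is added.

Suppose that $t$ elements are added. Each has cost at least $\lambda$, and at
most $k$ of the events $D_x$ can occur together. Therefore
\[
t\lambda\le k\,g(Z)\le k\Big(2b\lambda+\frac{t\lambda}{4k}\Big).
\]
It follows that $t\le3kb$, so $Z\ne W$ and $g(Z)\le3b\lambda$. Enforcer claims
$Z$. By \eqref{eq:gain}, this move and Avoider's next step together change
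$\mu_p$ by at least $\lambda/(8kp)-3b\lambda\ge0$. \hfill$\Box$

\section{Some applications}\label{sec:apps}

\noindent\textbf{Proof of Corollary~\ref{cor:thresholds}:} Part (i) and the
upper bound in (ii) follow from Theorems~\ref{thm:mon}(ii)
and~\ref{thm:avoider}(i).

For the lower bound in (ii), let $b_0=c/(p_cL^{12})\ge4L$. By Bertrand's
postulate we can choose $b$ such that $b+1$ is a prime in $(b_0/2,b_0]$. Then
$b\ge b_0/4$ and $b+1>L$, so Theorem~\ref{thm:strict} applies with
$k=\lfloor L\rfloor$.

The lower bound in (iii) is Theorem~\ref{thm:strict} with $k=1$, for which the
divisibility condition always holds. For the upper bound, put
$y=\lceil4L/p_c\rceil$. Then $y\le5L/p_c$ and $y^2\ge N$. It suffices to find
some $b\le8y$ for which Avoider wins. If $N<4y$, take $b=N-1$, so that Avoider
claims only one element. Otherwise let
\[
t=\Big\lfloor\frac N{4y}\Big\rfloor\qquad\text{and}\qquad
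b+1=\Big\lfloor\frac{N-y}{t}\Big\rfloor .
\]
Then $t\le y/4$ and $3y\le b+1\le8y$. The number $r=N-t(b+1)$ lies in
$[y,y+t)$, so it is the remainder of $N$ modulo $b+1$. Avoider wins by
Theorem~\ref{thm:avoider}(ii). \hfill$\Box$

\medskip
\noindent\textbf{Proof of Corollary~\ref{cor:apps}:} In all five games
$\ln N=\Theta(\ln n)$ and $p_c=O(\ln n/D)$. The latter bound is proved in
\cite{JKV} for clique factors and perfect matchings, in \cite{Rio,KNP} for
powers of Hamilton cycles, in \cite{Mon} for trees, and in \cite{JP,Kee} for
Steiner triple systems.

In each game all target sets have the same size $h=\Omega(n)$, and
$|\cF|\le D^h$. Indeed, there are at most $n^{(r-1)n/r}$ clique factors or
perfect matchings, at most $n!\le n^{n-1}$ copies of any graph on $n$ vertices,
and at most $n^{n(n-1)/6}$ Steiner triple systems. With $p=p_c(\cF^{(1)})$, the
union bound gives $hD^hp^{h-1}\ge1/2$. Hence
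$p_c\ge p_c(\cF^{(1)})\ge(1-o(1))/D$, and parts (i) and (ii) of
Corollary~\ref{cor:thresholds} give the stated bounds.

For perfect matchings, $Np_c^2=O(n^{2-r}\ln^2n)$. As $r\ge3$, part (iii) applies
as well. \hfill$\Box$

\section{Concluding remarks}\label{sec:conc}

Our results reduce a large class of Avoider-Enforcer games, up to
polylogarithmic factors, to the estimation of thresholds for random sets. They
do not give exact orders of magnitude, and for particular games such as
Hamiltonicity the bound of \cite{KS} is sharper. The main question left open is
whether the factor $\ln N$ in Theorem~\ref{thm:mon}(ii) can be replaced by a
constant, as it can in Picker-Chooser games \cite{Nen}. Part (iii) of that
theorem shows that it can when the target sets have bounded size. We made no
effort to optimize $c$ or the exponent $12$ in Theorem~\ref{thm:strict}.

When $p_c(\cF^{(1)})$ is much smaller than $p_c(\cF)$, the outcome may depend on
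the last move, and our bounds on $f^{\rm mon}$ and $f^+$ are far apart. It would
be interesting to find one parameter which determines $f^{\rm mon}$ up to
polylogarithmic factors for every hypergraph.

Finally, the box game with sets of size two has $p_c=\Theta(N^{-1/2})$ and
$f^-=0$, so the hypothesis of Corollary~\ref{cor:thresholds}(iii) is almost best
possible. For specific games the divisibility condition may nevertheless be
unnecessary. For instance, Theorem~\ref{thm:strict} shows that Enforcer wins the
strict $(1,b)$ triangle factor game whenever $b\le n^{2/3}/\ln^{14}n$, the
number $b+1$ is coprime to $6$, and $n$ is large. Does he win for every $b$ in
this range?

\end{document}
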